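\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{pz}{Paley--Zygmund Inequality}
\newtheorem*{bd}{Bounded Differences Inequality}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Erd\H{o}s--Rogers function for cliques of comparable size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{s,t}(n)$ be the largest $k$ such that every $K_t$-free graph of order $n$ has $k$ vertices inducing no $K_s$. Dudek, Retter and R\"odl proved that $f_{s,t}(n)=O(\sqrt n)$ for $t-2\ge s\ge 4$. We determine, up to an absolute constant factor, how far below $1/2$ the exponent lies: for all $t-2\ge s\ge 3$ and large $n$,
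$$
f_{s,t}(n)=n^{\frac12-\Theta\left(\frac{t-s-1}{t}\right)}.
$$
The new part is the upper bound for $t\le 3s/2$, where the best saving known in the exponent was $O(1/s)$. We improve the bound of Gowers and Janzer by a power of $n$ for all $s\ge 13$ and $s+3\le t\le 3s/2$, and when $t-s=o(s)$ our saving is within a factor $2+o(1)$ of the truth. As a consequence, $f_{s+1,s+4}(n)/f_{s,s+4}(n)\to\infty$ for every $s\ge 86$, which settles a new family of cases of a question of Erd\H{o}s.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

For a graph $G$ and an integer $s\ge 2$, write $\alpha_s(G)$ for the largest number of vertices of $G$ that induce no copy of $K_s$. Thus $\alpha_2$ is the independence number, and estimating off-diagonal Ramsey numbers amounts to asking how small $\alpha_2$ can be in a $K_t$-free graph of given order. Erd\H{o}s and Rogers~\cite{ERog} asked the same about $\alpha_s$. For $2\le s<t$ their function is
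$$
f_{s,t}(n)=\min\{\alpha_s(G): |V(G)|=n,\ K_t\not\subseteq G\}.
$$

The case $t=s+1$ is now understood. Following work of Bollob\'as and Hind~\cite{BH}, Krivelevich~\cite{KR}, Dudek and R\"odl~\cite{DR}, and Wolfovitz~\cite{Wo}, it was shown by Dudek, Retter and R\"odl~\cite{DRR} that $f_{s,s+1}(n)=O(\sqrt n(\log n)^{4s^2})$. Mubayi and Verstra\"ete~\cite{MV} lowered the power of the logarithm to one, and Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV} proved that $f_{s,s+1}(n)=\Theta(\sqrt{n\log n})$.

For $t-2\ge s\ge 3$ not even the exponent is known. The second main result of~\cite{DRR} is that $f_{s,t}(n)=O(\sqrt n)$ for $t-2\ge s\ge 4$, and Gowers and Janzer~\cite{GJ} showed that the exponent is always less than $1/2$. The best upper bounds at present have the form $n^{a+o(1)}$ and come from three constructions (see the account in~\cite{BJS}). For $t=s+2$, Janzer and Sudakov~\cite{JS} obtained $a=\frac{2s-3}{4s-5}$. For $t>3s/2$, Brada\v{c}, Janzer and Sarkar~\cite{BJS}, building on the work of Brada\v{c}~\cite{Br}, obtained $a=\frac{s}{2t-s}$. For $s+3\le t\le 3s/2$ the record is still that of~\cite{GJ}, which for $s\ge 11$ reads
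\begin{equation}\label{eq:GJ}
a=\frac{(s-2)(t-s)(t+s-1)+2t-2s}{(2s-3)(t-s)(t+s-1)-2s+4}>\frac12-\frac1{4s-6}.
\end{equation}
So throughout the range $t\le 3s/2$, all known exponents were at least $1/2-O(1/s)$.

The lower bounds leave room for much more. A simple count of cliques, recalled in Section~\ref{sec:proofs}, gives
\begin{equation}\label{eq:lower}
f_{s,s+r}(n)=\Omega\Big(n^{\frac12-\frac{r-1}{2(2s-r-1)}}\Big)\qquad\text{for } 1\le r<s.
\end{equation}
Better lower bounds are due to Sudakov~\cite{SU,SU2}, with a refinement in~\cite[Appendix~A]{BJS}. Our main result shows that the distance of the exponent from $1/2$ does grow linearly with $t-s$.

\begin{thm}\label{thm:main}
Let $s+2\le t\le 3s/2$ and put $m=\frac{2(t-s)(s-1)}{3t-s-3}$. Then
$$
f_{s,t}(n)\le n^{\frac12-\frac{m-1}{2(4s-m-3)}+o(1)}.
$$
\end{thm}

\noindent
With $r=t-s$, the saving in the exponent is $(1-O(r/s))\frac{r-1}{8s}$, while by~\eqref{eq:lower} it cannot exceed $(1+O(r/s))\frac{r-1}{4s}$. Already for $t=s+3$ the saving is asymptotically $\frac1{4s}$, against $\frac1{6s}$ in~\eqref{eq:GJ}. A direct comparison shows that Theorem~\ref{thm:main} improves on~\eqref{eq:GJ} for all $s\ge 13$ and $s+3\le t\le 3s/2$. It does not improve on~\cite{JS} when $t=s+2$, and it does not give the exact exponent for any pair. It does give the order of the saving for all pairs.

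\begin{thm}\label{thm:order}
There is an absolute constant $c>0$ such that for all $t-2\ge s\ge 3$,
$$
\Omega\Big(n^{\frac12-\frac{t-s-1}{t}}\Big)=f_{s,t}(n)=O\Big(n^{\frac12-c\,\frac{t-s-1}{t}}\Big).
$$
\end{thm}

\noindent
In particular, the exponent approaches $1/2$ if and only if $t/s$ approaches $1$. Dudek, Retter and R\"odl~\cite{DRR} asked about the behavior of $f_{s,t}(n)$ when the ratio $t/s$ is fixed. For ratios up to $3/2$, letting $s$ grow in Theorem~\ref{thm:main} gives the first exponent that stays away from $1/2$.

\begin{cor}\label{cor:ratio}
For $1<\lambda\le 3/2$, $\eps>0$ and $s\ge s_0(\lambda,\eps)$,
$$
f_{s,\lfloor\lambda s\rfloor}(n)=O\Big(n^{\frac{2\lambda}{5\lambda-1}+\eps}\Big).
$$
\end{cor}

\noindent
As $f_{s,t}(n)$ is nonincreasing in $t$, this also improves on~\cite{BJS} for $3/2<\lambda<19/12$ and large $s$.

Erd\H{o}s~\cite{ER} asked whether
\begin{equation}\label{eq:erdos}
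\lim_{n\to\infty}\frac{f_{s+1,t}(n)}{f_{s,t}(n)}=\infty
\end{equation}
whenever $t\ge s+2$. This is known for $t=s+2\ge 5$~\cite{DRR,GJ}, for $t=s+3\ge 7$~\cite{GJ}, for $t$ large in terms of $s$~\cite{BJS}, and for some small pairs~\cite{SU2}. Theorem~\ref{thm:main} reaches the next value of $t-s$.

\begin{cor}\label{cor:erdos}
The limit~\eqref{eq:erdos} holds for $t=s+4$ and every $s\ge 86$.
\end{cor}

As in~\cite{DR,Wo,DRR,GJ}, we cover the vertex set by blocks and place a random $s$-partite graph on each block. In those papers the $s$-partite graph is complete. Ours is sparse, and its cliques on up to about $m$ vertices are about as frequent as in a random graph of the same density. Its vertices carry vectors, however, and adjacency is bilinear, so in a larger clique the remaining edges come for free. This gives many more copies of $K_s$. The difficulty is that linear dependencies may also help to create a $K_t$ out of edges from several blocks. We exclude such dependencies, at a cost of only $n^{o(1)}$, by two devices. One is the convexity argument of Behrend~\cite{Be}, used in the spirit of Ruzsa and Szemer\'edi~\cite{RS}. The other is to give each vertex some linear maps that certify independence; forcing cliques to be linearly independent is also the mechanism of the graphs in~\cite{AK,Br}. The classification of copies of $K_t$ by linear spaces follows~\cite{GJ}.

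In Section~\ref{sec:H} we construct the $s$-uniform hypergraph $H$ that serves as the pattern for each block. In Section~\ref{sec:G} we combine the blocks into a random graph $G$. The results above are deduced in Section~\ref{sec:proofs}.

Throughout Sections~\ref{sec:H} and~\ref{sec:G}, the numbers $s,t,m$ are as in Theorem~\ref{thm:main} and $r=t-s$. Thus $2\le r\le s/2$ and $1<m<r$. Let
$$
d=\lceil m\rceil,\qquad \psi(z)=\sum_{j=1}^{z-1}\min\{j,m\},\qquad \kappa=\frac{\psi(s)}{s-1}.
$$
Then $\psi(z)=\binom z2$ for $0\le z\le d$ and $\psi(z)=\binom d2+m(z-d)$ for $z\ge d$. Since the summands are nondecreasing,
\begin{equation}\label{eq:psi}
1\le\kappa\le m\qquad\text{and}\qquad \psi(j)\le\kappa(j-1)\quad\text{for }1\le j\le s.
\end{equation}
Let $D$ be a large integer, let $q$ be a prime with $D\le q\le 2D$, and put $Q=q^{\lceil D/m\rceil}$. In those two sections asymptotic notation refers to $D\to\infty$. Note that $q^D=Q^{m+o(1)}$ and that $e^{O(D)}=Q^{o(1)}$.

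%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hypergraph $H$}\label{sec:H}

We start with a graph that has many copies of $K_s$, each determined by any $d$ of its vertices.

\begin{lem}\label{lem:P}
There are a set $P\subseteq\F_q^D$, an $s$-partite graph $\Gamma$ on $P$ with classes $P_1,\dots,P_s$, and a family $\mathcal K$ of $s$-cliques of $\Gamma$ such that:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:1} Any two distinct points of $P$ are linearly independent, and so are any $d$ or fewer points from different classes;
\item\label{P:2} A $d$-clique of $\Gamma$ has at most one common neighbor in each class, and all its common neighbors lie in its linear span;
\item\label{P:3} $|P|=Q^{m+o(1)}$ and $|\mathcal K|=Q^{md+o(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $c\in[s]$ let $w_c=(1,c,\dots,c^{d-1})^{\top}\in\mathbb Z^d$. Put $N=\lfloor q/s^d\rfloor$, and consider the $D\times d$ matrices $\Phi$ with entries in $\{0,\dots,N-1\}$ whose first $d$ rows form the identity matrix. There are $N^{(D-d)d}$ of them, and $\Phi^{\top}\Phi$ takes at most $(DN^2)^{d^2}$ values. Hence there is a family $\mathcal F$ of $Q^{md+o(1)}$ such matrices on which $\Phi^{\top}\Phi$ has a constant value $M$. Define
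$$
P_c=\{\Phi w_c:\Phi\in\mathcal F\},\qquad \mathcal K=\big\{\{\Phi w_1,\dots,\Phi w_s\}:\Phi\in\mathcal F\big\}.
$$
These integer vectors have entries in $\{0,\dots,q-1\}$, so we may also regard them as points of $\F_q^D$. A point of $P_c$ begins with $w_c$. As $d\ge2$, the classes are disjoint. Property~\ref{P:1} holds because all first coordinates equal $1$ and the relevant Vandermonde determinants are nonzero modulo $q$.

For $c\ne c'$, join $x\in P_c$ to $y\in P_{c'}$ in $\Gamma$ if $x^{\top}y=w_c^{\top}Mw_{c'}$ over the integers. The members of $\mathcal K$ are then cliques. Note also that $x^{\top}x=w_c^{\top}Mw_c$ for all $x\in P_c$.

Let $x_1,\dots,x_d$ be a clique, with $x_i\in P_{c_i}$, and let $y\in P_c$ be a common neighbor. By Lagrange interpolation, $w_c=\sum_i a_iw_{c_i}$, where $a_i=\prod_{j\ne i}\frac{c-c_j}{c_i-c_j}$. All inner products among $y,x_1,\dots,x_d$ are prescribed, so
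$$
\Big\|y-\sum_i a_ix_i\Big\|^2=\Big(w_c-\sum_i a_iw_{c_i}\Big)^{\top}M\Big(w_c-\sum_i a_iw_{c_i}\Big)=0.
$$
Thus $y=\sum_i a_ix_i$ over $\mathbb Q$. The denominators are prime to $q$, so the same holds over $\F_q$. This proves~\ref{P:2}.

Finally, $\Phi$ is determined by $\Phi w_1,\dots,\Phi w_d$. Therefore $|\mathcal K|=|\mathcal F|\le|P|^d\le q^{Dd}$, which gives~\ref{P:3}.
\end{proof}

By~\ref{P:1} and~\ref{P:2}, every member of $\mathcal K$ spans a subspace of dimension $d$. Given an alternating bilinear map
$$
\beta:\F_q^D\times\F_q^D\to\F_q^{\lceil D/m\rceil},
$$
let $H$ be the hypergraph on $P$ whose hyperedges are the members of $\mathcal K$ on whose span $\beta$ vanishes. Put
$$
T=Q^{md-\binom d2}=Q^{ms-\psi(s)}.
$$

\begin{lem}\label{lem:H}
The map $\beta$ can be chosen so that:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H:1} $H$ has at least $TQ^{-o(1)}$ hyperedges;
\item\label{H:2} For $1\le j\le s$, at most $T^2Q^{\psi(j)-mj+o(1)}$ ordered pairs of hyperedges, not necessarily distinct, share $j$ or more points;
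\item\label{H:3} For $z\le t$ and every graph $F$ on $[z]$, at most $Q^{mz-e(F)+o(1)}$ linearly independent sequences $(x_1,\dots,x_z)\in P^z$ satisfy $\beta(x_i,x_j)=0$ for all $ij\in E(F)$.
\end{enumerate}
\end{lem}

We use the second moment method in the following form.

\begin{pz}
If $X\ge 0$ and $0<\E X^2<\infty$, then
$$\Pr\big(X\ge \E X/2\big)\ge \frac{(\E X)^2}{4\,\E X^2}.$$
\end{pz}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
Choose $\beta$ uniformly at random. If $x_1,\dots,x_z$ are linearly independent, then the values $\beta(x_i,x_j)$, $i<j$, are independent, and each is zero with probability $1/Q$. So the bound in~\ref{H:3} holds in expectation, and the number $X$ of hyperedges satisfies $\E X=|\mathcal K|Q^{-\binom d2}=TQ^{o(1)}$.

Consider ordered pairs of members of $\mathcal K$ whose spans meet in dimension $i$, where $0\le i\le d$. Such a pair is determined by the list of its $2d$ points in $P_1,\dots,P_d$, and exactly $i$ entries of this list lie in the span of the earlier ones. There are therefore at most $q^{O(1)}|P|^{2d-i}$ such pairs. Extending a basis of the intersection to bases of the two spans, we see that both members are hyperedges with probability $Q^{-2\binom d2+\binom i2}$. The expected number of pairs of hyperedges of this kind is thus at most $T^2Q^{\psi(i)-mi+o(1)}$.

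Two members sharing $j$ points have $i\ge\min\{j,d\}$. The function $\psi(i)-mi$ is nonincreasing, and it is constant for $i\ge d$. Hence the bound in~\ref{H:2} holds in expectation. The same argument with $j=0$ gives $\E X^2\le T^2Q^{o(1)}$, so $X\ge\E X/2$ with probability $p\ge Q^{-o(1)}$.

Properties~\ref{H:2} and~\ref{H:3} concern a bounded number of counts. By Markov's inequality, the probability that one of them exceeds $D/p$ times its expectation is $O(p/D)<p$. So some $\beta$ has all three properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Graph $G$}\label{sec:G}

Fix $\Gamma$, $\beta$ and $H$ as in the previous section, and fix $0<\eps<1/10$. This section is devoted to the following lemma.

\begin{lem}\label{lem:G}
Let $n=\lfloor Q^{\kappa+m-\eps}\rfloor$ and $k=\lceil 4Q^{\kappa+5\eps}\rceil$. For large $D$ there is a graph $G$ of order $n$ such that:
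\begin{enumerate}[label=(G\arabic*)]
\item\label{G:1} $G$ has at most $n/2$ copies of $K_t$;
\item\label{G:2} Every set of $k$ vertices of $G$ contains a copy of $K_s$.
\end{enumerate}
\end{lem}

We first describe the construction. Let
$$
C=\lceil 2m/\eps\rceil,\qquad h=t\lceil 27m/\eps\rceil,\qquad g=\lfloor Q^{\eps/C}\rfloor,
$$
and let $\ell$ be a prime with $Q^\eps\le\ell\le 2Q^\eps$. Note that $C$ and $h$ are constants and that $n\le Q^{2m}\le\ell^C$. Let $V$ be a set of $n$ polynomials over $\F_\ell$ of degree at most $C$. Fix $g$ elements of $\F_\ell$. For each of these elements $a$ and each $b\in\F_\ell$, form the \emph{block} $\{v\in V:v(a)=b\}$. Blocks with different indices $(a,b)$ are regarded as different. There are $g\ell$ blocks, every vertex lies in exactly $g$ of them, and every pair of vertices lies in at most $C$.

Independently for every block $S$ and every $v\in S$, choose the \emph{label} of $v$ in $S$. It consists of a uniformly random point $x_S(v)\in P$, together with $h$ linear maps
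$$
\varphi_{S,v,1},\dots,\varphi_{S,v,h}:\F_q^D\to\F_q^s,
$$
chosen independently and uniformly among those that vanish at $x_S(v)$. Let $\tau_S(v)$ be the $c$-th standard basis vector of $\F_q^s$, where $P_c$ is the class of $x_S(v)$. For distinct $u,v\in S$ we make three definitions.
\begin{itemize}
\item The pair $uv$ is \emph{red in $S$} if $x_S(u)x_S(v)\in E(\Gamma)$, $\beta(x_S(u),x_S(v))=0$, and $\varphi_{S,v,i}(x_S(u))=\varphi_{S,u,i}(x_S(v))=0$ for all $i\in[h]$.
\item The vertex $v$ \emph{accepts $u$ in $S$} if $\varphi_{S,v,i}(x_S(u))\ne\tau_S(u)$ for fewer than $h/t$ indices $i\in[h]$.
\item The pair $uv$ is \emph{blue in $S$} if $u$ and $v$ accept each other in $S$.
\end{itemize}
No pair is both red and blue in the same block. Let $\mathbb G$ be the random graph on $V$ in which $uv$ is an edge if it is red in one block containing it and blue in all the other blocks containing it.

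The analysis of $\mathbb G$ rests on three lemmas. The first says that a single blue pair rules out all linear dependencies.

\begin{lem}\label{lem:indep}
Let $K$ be a set of at most $t$ vertices of a block $S$. Suppose that every pair in $K$ is red or blue in $S$, and that at least one is blue. Then the points $x_S(v)$, $v\in K$, are linearly independent.
\end{lem}

\begin{proof}
We omit the subscript $S$. Consider any relation $\sum_{u\in K}a_ux(u)=0$. For each $v\in K$ there is an index $i$ such that $\varphi_{v,i}(x(u))=\tau(u)$ for all blue neighbors $u\in K$ of $v$, since each of them excludes fewer than $h/t$ indices. This map vanishes at $x(v)$ and at the points of the red neighbors of $v$. Let $K_c=\{u\in K:x(u)\in P_c\}$. Applying the map to the relation and reading the $c$-th coordinate, we get
\begin{equation}\label{eq:rel}
\sum_{u\in K_c,\ uv\text{ blue}}a_u=0\qquad\text{for all }v\in K,\ c\in[s].
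\end{equation}

We claim that $a_u=0$ whenever $u$ lies in a blue pair. If $K_c=\{u\}$, this is immediate from~\eqref{eq:rel}. If $|K_c|\ge 2$, then all pairs in $K_c$ are blue, because $P_c$ is independent in $\Gamma$. Taking $v\in K_c$ in~\eqref{eq:rel} shows that $a_v$ equals $\Sigma=\sum_{u\in K_c}a_u$. Hence $(|K_c|-1)\Sigma=0$, and since $q>t$ all these coefficients vanish. This proves the claim.

Let $Z$ be the set of vertices of $K$ that lie in no blue pair, and take $u\in K\setminus Z$. If $|Z|\ge d$, then by~\ref{P:2} the point $x(u)$ is a linear combination of the points of $Z$, contrary to the claim. So $|Z|<d$. The points of $Z$ lie in different classes and are therefore independent by~\ref{P:1}. As every relation is supported on $Z$, every relation is trivial.
\end{proof}

The second lemma says that the requirement to be blue costs little on any large set. Let $\mathbb B$ be the graph on $V$ whose edges are the pairs that are blue in every block containing them. This includes the pairs that lie in no block. Put
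$$
\xi=(2q^s)^{-Ch}\qquad\text{and}\qquad\zeta=(\xi^2/15)^{s^2},
$$
and note that both numbers are $Q^{-o(1)}$.

\begin{lem}\label{lem:blue}
With probability $1-o(1)$, every $A\subseteq V$ with $|A|\ge Q^{\kappa+4\eps}$ contains at least $\zeta|A|^s$ ordered $s$-cliques of $\mathbb B$.
\end{lem}

\begin{proof}
First expose all the points $x_S(v)$. With $j=\lceil Q^\kappa\rceil$, a given point is used at least $j$ times in a given block with probability at most $(en/(j|P|))^j\le 2^{-j}$. So with probability $1-o(1)$, no point is used more than $Q^\kappa$ times in any block. Fix such an outcome. Only the linear maps remain random.

Write $v\to u$ if $v$ accepts $u$ in every block containing both. This depends only on the maps of $v$. Let $a=\lceil Q^{\kappa+2\eps}\rceil$. We claim that for every $v\in V$ and every $A\subseteq V\setminus\{v\}$ with $|A|\ge a$,
\begin{equation}\label{eq:accept}
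\Pr\Big(|\{u\in A:v\to u\}|<\xi|A|/2\Big)\le n^{-3}.
\end{equation}

Discard from $A$ the at most $gQ^\kappa$ vertices that have the same point as $v$ in some block. Partition the rest according to the set of blocks that they share with $v$. There are at most $(g+1)^C=O(Q^\eps)$ parts. Discard also the parts with fewer than $Q^{\kappa+\eps/2}$ vertices. At least half of $A$ remains.

Take a remaining part as the initial \emph{current set} $A'$. Expose one at a time the at most $Ch$ maps $\varphi=\varphi_{S,v,i}$ for which $S$ contains $v$ and this part. Let $X$ be the number of $u\in A'$ with $\varphi(x_S(u))=\tau_S(u)$. If $X\ge|A'|/(2q^s)$, replace $A'$ by the set of these $X$ vertices. Otherwise leave $A'$ unchanged and call the step a \emph{failure}. The current set always contains at least a $\xi$ fraction of the part.

By~\ref{P:1}, each $\varphi(x_S(u))$ is uniform in $\F_q^s$, so $\E X=|A'|q^{-s}$. The values for $u$ and $u'$ are independent unless $x_S(u')$ lies in the span of $x_S(u)$ and $x_S(v)$. For a given $u$ this happens for at most $q^2Q^\kappa$ vertices $u'$, so $\operatorname{Var}X\le q^2Q^\kappa\,\E X$. By Chebyshev's inequality, whatever happened before, the step is a failure with probability at most
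$$
\frac{4q^{s+2}Q^\kappa}{\xi Q^{\kappa+\eps/2}}\le Q^{-\eps/3}.
$$
The probability of $h/t$ or more failures is therefore at most $2^{Ch}Q^{-9m}\le n^{-4}$. If there are fewer failures, then $v\to u$ for all $u$ in the final current set. A union bound over the parts proves~\eqref{eq:accept}.

Now let $b=a\lceil Q^{\eps/3}\rceil$ and $a'=b\lceil Q^{\eps/3}\rceil$. For $Y\subseteq V$ and $u\notin Y$, put $Y_u=\{v\in Y:v\to u\}$. With probability $1-o(1)$ both of the following hold.
\begin{enumerate}[label=(\roman*)]
\item For every $A\in\binom Va$, fewer than $a$ vertices $v\notin A$ satisfy $|\{u\in A:v\to u\}|<\xi a/2$.
\item For every $Y\in\binom Vb$, fewer than $b$ vertices $u\notin Y$ satisfy both $|Y_u|\ge a$ and $|\{v\in Y_u:u\to v\}|<\xi|Y_u|/2$.
\end{enumerate}
Indeed, different vertices have independent maps, so by~\eqref{eq:accept} statement (i) fails with probability at most $n^{2a}n^{-3a}$. For (ii), fix $Y$ and first expose the maps of its vertices, which determines all the sets $Y_u$. The same argument then bounds the probability of failure by $n^{2b}n^{-3b}$.

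Assume (i) and (ii), and let $Y$ and $Y'$ be disjoint sets of sizes $b$ and $a'$. Splitting $Y'$ into sets of size $a$ and using (i), we find at least $(b-a)\xi a'/2$ pairs $(v,u)\in Y\times Y'$ with $v\to u$. In at most $aa'+b^2=o(\xi ba')$ of them, $|Y_u|<a$ or $u$ is one of the exceptional vertices in (ii). Hence $\mathbb B$ has at least $\xi^2ba'/5$ edges between $Y$ and $Y'$. By averaging, $\mathbb B$ has density at least $\xi^2/5$ on every set $A$ with $|A|\ge Q^{\kappa+3\eps}\ge a'+b$.

In such a set $A$, at least $\xi^2|A|/15$ vertices have at least $\xi^2|A|/15$ neighbors in $A$. Choose one of them, pass to its neighborhood, and repeat. If we start from $|A|\ge Q^{\kappa+4\eps}$, the sets stay large enough for $s$ steps, and we obtain at least $\zeta|A|^s$ ordered $s$-cliques.
\end{proof}

The third lemma is where the value of $m$ matters. A \emph{linear space} is a set together with a family of subsets, called \emph{lines}, such that each line has at least two elements and each pair of elements lies in exactly one line.

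\begin{lem}\label{lem:space}
If a linear space has $t$ elements and no line has more than $s$, then
$$
\sum_L\psi(|L|)\ge(t-1)(\kappa+m),
$$
where the sum is over all lines.
\end{lem}

\begin{proof}
Let a longest line $L_0$ have $a+1$ elements, and put $b=t-1-a$. Then $b\ge r$.

Suppose first that $a\ge r$. List the elements, beginning with those of $L_0$, and let $n_L(v)$ be the number of elements of $L$ that precede $v$. Then
$$
\sum_L\psi(|L|)=\sum_v\sum_{L\ni v}\min\{n_L(v),m\}.
$$
The elements of $L_0$ contribute $\psi(a+1)$. The $j$-th element outside $L_0$ has $a+j$ predecessors, spread over at least $a+1$ lines through it. It contributes at least $a+m$ if one of these lines has at least $m$ of them, and exactly $a+j$ otherwise. So the sum is at least $\psi(a+1)+\psi(b+1)+ab$. Since $a,b\ge r$ and $\psi(z)$ is linear for $z\ge d$, this is at least
$$
\psi(s)+\psi(r+1)+r(s-1).
$$
Here $\psi(s)=(s-1)\kappa$ and $\psi(r+1)\ge\sum_{j=1}^r jm/r=m(r+1)/2$. By the definition of $m$ we also have $r(s-1)=m(2s+3r-3)/2$. The total is at least $(s-1)\kappa+rm+(t-1)m\ge(t-1)(\kappa+m)$.

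Suppose now that $a<r$, so that all lines have at most $r$ elements. For $m+1<z\le r$, convexity gives
\begin{align*}
\binom z2-\psi(z)&\le\int_{1/2}^{z-1/2}\max\{x-m,0\}\,dx=\frac{(z-m-\frac12)^2}2\\
&\le\Big(1-\frac mz\Big)^2\binom z2\le\Big(1-\frac mr\Big)^2\binom z2.
\end{align*}
The second inequality is equivalent to $m(z-m)/z\ge 1/4$, which holds because $m$ and $z-m$ both exceed $1$. For $z\le m+1$ we have $\psi(z)=\binom z2$. Therefore
$$
\sum_L\psi(|L|)\ge\frac mr\Big(2-\frac mr\Big)\binom t2.
$$
If $s\ge 3r$, then $t\ge 4r$ and $m/r<1$. If $s<3r$, then $t\ge 3r$ and $m/r\le 2/3$. In both cases $t(2-m/r)\ge 4r$, so the sum is at least $2m(t-1)\ge(t-1)(\kappa+m)$.
\end{proof}

We will apply the following inequality (see~\cite{McD}) to the size of a largest family of disjoint cliques, a device that goes back to Bollob\'as~\cite{Bo}.

\begin{bd}
Let $Z$ be a function of $N$ independent random variables that changes by at most $1$ when any one of them is changed. Then $\Pr(Z\le\E Z-x)\le\exp\{-2x^2/N\}$ for all $x\ge0$.
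\end{bd}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
We show that $\mathbb G$ has each of the two properties with probability $1-o(1)$.

\emph{\ref{G:1}:} Fix $K\in\binom Vt$. If $K$ is a clique, then each of its pairs is red in exactly one block. There are at most $C^{\binom t2}$ ways to specify these blocks; fix one. This prescribes a red/blue coloring of the pairs of $K\cap S$ for every block $S$. Only a bounded number of blocks have $z=|K\cap S|\ge 2$, and different blocks have independent labels.

If the coloring prescribed for $S$ has a blue pair, let $F$ be its red graph. By Lemma~\ref{lem:indep}, \ref{H:3} and~\ref{P:3}, the coloring occurs with probability at most $Q^{-e(F)+o(1)}$. In this case declare each edge of $F$ to be a line, and recall that $\psi(2)=1$.

If the coloring is entirely red, declare $K\cap S$ to be a line. We may assume that $z\le s$, since $\Gamma$ is $s$-partite. Apply~\ref{P:1} and~\ref{H:3} to the first $\min\{z,d\}$ points. By~\ref{P:2}, there are at most $s$ possibilities for each further point. So the coloring occurs with probability at most $Q^{-\psi(z)+o(1)}$.

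Each pair of $K$ lies in exactly one line, namely the one that comes from the block in which it is red. By Lemma~\ref{lem:space}, $K$ is a clique with probability at most $Q^{-(t-1)(\kappa+m)+o(1)}$. The expected number of copies of $K_t$ is thus at most $nQ^{-(t-1)\eps+o(1)}=o(n)$, and Markov's inequality applies.

\emph{\ref{G:2}:} Let $\mathcal E$ be the event in Lemma~\ref{lem:blue}. It suffices to prove that for every $U\in\binom Vk$,
\begin{equation}\label{eq:goal}
\Pr\big(\mathcal E\text{ holds and }K_s\not\subseteq\mathbb G[U]\big)\le n^{-2k}.
\end{equation}
All estimates below are uniform in $U$. Put $n_S=|U\cap S|$, and call $S$ \emph{large} if $n_S\ge k/(2\ell)$. A large block has $n_S\ge Q^{\kappa+4\eps}$. Since $\sum_Sn_S=gk$ and there are $g\ell$ blocks, the large blocks contribute at least $gk/2$ to this sum.

We first find a family $\mathcal I$ of large blocks, not depending on the labels, such that
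\begin{equation}\label{eq:I}
\sum_{S\in\mathcal I}n_S\ge\frac{\sqrt g\,k}4
\end{equation}
and, for each $S\in\mathcal I$, at most a $2C/\sqrt g$ fraction of the pairs of $U\cap S$ lie in another member of $\mathcal I$. To do so, select each large block independently with probability $1/\sqrt g$, and then drop the selected blocks that violate the second condition. Every pair lies in at most $C$ blocks, so by Markov's inequality a selected block is dropped with probability at most $1/2$. Hence~\eqref{eq:I} holds in expectation, and we fix an outcome for which it holds.

Expose the labels in all blocks outside $\mathcal I$. For $S\in\mathcal I$, call an ordered $s$-tuple of distinct vertices of $U\cap S$ \emph{open} if each of its pairs lies in no other member of $\mathcal I$ and is blue in every block outside $\mathcal I$ that contains it. The open tuples are determined by the exposed labels. If $\mathcal E$ holds, then each $S\in\mathcal I$ has at least $(\zeta-s^2C/\sqrt g)n_S^s\ge\zeta n_S^s/2$ open tuples. To prove~\eqref{eq:goal}, we may therefore condition on exposed labels for which this is so.

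Fix $S\in\mathcal I$ and write $N=n_S$. Call an open tuple $(v_1,\dots,v_s)$ \emph{successful} if $x_S(v_c)\in P_c$ for all $c$, these $s$ points form a hyperedge of $H$, and all the maps $\varphi_{S,v_c,i}$ vanish on their span. All pairs of a successful tuple are red in $S$, so it is a copy of $K_s$ in $\mathbb G[U]$. Given a hyperedge, the condition on the maps has probability $q^{-O(1)}$. By~\ref{H:1} and~\ref{P:3}, the number $X$ of successful tuples satisfies
$$
\E X\ge N^sQ^{-\psi(s)-o(1)}.
$$
Let $Y$ count the ordered pairs of successful tuples, not necessarily distinct, that share a vertex. By~\ref{H:2}, two given tuples sharing exactly $j$ vertices are both successful with probability at most
$$
T^2Q^{\psi(j)-mj+o(1)}|P|^{-(2s-j)}=Q^{\psi(j)-2\psi(s)+o(1)}.
$$
By~\eqref{eq:psi}, $Q^{\psi(j)}\le N^{j-1}$, so
$$
\E Y\le\sum_{j=1}^sN^{2s-j}Q^{\psi(j)-2\psi(s)+o(1)}\le N^{2s-1}Q^{-2\psi(s)+o(1)}.
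$$

Let $Z$ be the largest number of pairwise disjoint successful tuples. Tur\'an's theorem, applied to the intersection graph of the successful tuples, gives $X^2\le YZ$. By the Cauchy--Schwarz inequality, $\E Z\ge(\E X)^2/\E Y\ge NQ^{-o(1)}$. Changing the label of one vertex in $S$ changes $Z$ by at most $1$. Hence
$$
\Pr(Z=0)\le\exp\{-2(\E Z)^2/N\}\le\exp\{-n_SQ^{-o(1)}\}.
$$
These events are independent for different $S\in\mathcal I$. By~\eqref{eq:I}, the probability that no member of $\mathcal I$ has a successful tuple is at most $\exp\{-k\sqrt g\,Q^{-o(1)}\}$. As $g=\lfloor Q^{\eps/C}\rfloor$, this is less than $n^{-2k}$, which proves~\eqref{eq:goal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{thm:main} and \ref{thm:order} and Corollary \ref{cor:erdos}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\eps<1/10$. Given a large integer $n'$, take the least $D$ for which the number $n$ in Lemma~\ref{lem:G} is at least $2n'$. Since $\log Q=(1+o(1))(D\log D)/m$, we have $n=(n')^{1+o(1)}$. Delete one vertex from each copy of $K_t$ in $G$, and keep $n'$ of the remaining vertices. This shows that
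$$
f_{s,t}(n')<k=(n')^{\frac{\kappa+5\eps}{\kappa+m-\eps}+o(1)}.
$$
As $\eps$ is arbitrary, it remains to estimate $\kappa/(\kappa+m)$. We have
$$
(s-1)(m-\kappa)=\sum_{j=1}^{d-1}(m-j)=\frac{m(m-1)+(d-m)(m-d+1)}2\ge\frac{m(m-1)}2.
$$
Thus $\kappa/m\le\frac{2s-m-1}{2s-2}$, and
\[
\frac{\kappa}{\kappa+m}\le\frac{2s-m-1}{4s-m-3}=\frac12-\frac{m-1}{2(4s-m-3)}.\qedhere
\]
\end{proof}

For the lower bounds we use the standard deletion estimate: if a graph $G$ of order $n$ has at most $n\Lambda$ copies of $K_s$, where $\Lambda\ge1$, then
\begin{equation}\label{eq:deletion}
n^{s-1}=O\big(\alpha_s(G)^{s-1}\Lambda\big).
\end{equation}
To see this, keep each vertex with probability $(2\Lambda)^{-1/(s-1)}$ and delete one vertex from each surviving copy.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Put $r=t-s$. Let $G$ be a $K_t$-free graph of order $n$ and let $k=\alpha_s(G)$. The common neighborhood of an $r$-clique is $K_s$-free, so it has at most $k$ vertices. If $r<s$, then $G$ has at most $n^rk^{s-r}$ copies of $K_s$, and~\eqref{eq:deletion} gives $n^{s-r}=O(k^{2s-r-1})$. This is~\eqref{eq:lower}, and it implies the lower bound because $2(2s-r-1)>t$. If $r\ge s$, then $\frac12-\frac{r-1}t\le\frac1t$, and the bound $\alpha_2(G)=\Omega(n^{1/(t-1)})$ of Erd\H{o}s and Szekeres~\cite{ES} suffices.

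For the upper bound we show that $c=1/440$ works. If $s=3$, we use $f_{3,t}(n)\le f_{3,5}(n)\le n^{3/7+o(1)}$ from~\cite{JS}. If $s\ge4$, let $r'=\min\{r,\lfloor s/2\rfloor\}\ge2$, and apply Theorem~\ref{thm:main} to $f_{s,s+r'}(n)\ge f_{s,t}(n)$. For this pair $m/r'\ge\frac{4(s-1)}{7s-6}\ge\frac6{11}$, so $m-1\ge(r'-1)/11$. The saving in the exponent therefore exceeds $\frac{r'-1}{88s}$. Either $r'=r$ or $(r'-1)/s\ge1/5$, and in both cases $\frac{r'-1}{88s}\ge\frac{r-1}{440t}$.
\end{proof}

Corollary~\ref{cor:erdos} needs a better lower bound than~\eqref{eq:lower} for $r=3$. The next lemma uses the dependent random choice argument of Sudakov~\cite{SU,SU2}. A refinement of his bound for these pairs already appears in~\cite[Appendix~A]{BJS}. We prove only the simple estimate that we need, and do not claim it as an improvement.

\begin{lem}\label{lem:drc}
For $s\ge5$ we have $f_{s,s+3}(n)=\Omega\big(n^{\frac{15s-31}{30s-41}}\big)$.
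\end{lem}

\begin{proof}
Let $G$ be a $K_{s+3}$-free graph of order $n$ and let $k=\alpha_s(G)$. Every triangle has at most $k$ common neighbors. We may assume that $k\le\sqrt n$, and by~\eqref{eq:lower} we have $n=O(k^3)$.

Let $\bar d$ be the average degree of $G$, and choose five vertices independently at random. In expectation their common neighborhood has at least $\bar d^5/n^4$ vertices and at most $n^3(k/n)^5\le k$ triangles. Deleting a vertex from each triangle shows that $\bar d^5/n^4\le2k$. So at least half of the vertices have degree at most $\Delta=4k^{1/5}n^{4/5}$.

Let $v$ have degree $y$ with $1\le y\le\Delta$, and let $x$ be the average degree of $G'=G[N_G(v)]$. We claim that $x=O(ky^{1/3})$. If $x^2<2ky$, this follows from $y=O(k^3)$. Otherwise choose two vertices of $G'$ independently at random, and keep each of their common neighbors in $G'$ with probability $p=2ky/x^2$. In expectation we keep at least $px^2/y=2k$ vertices. Every edge of $G'$ has at most $k$ common neighbors in $G'$, so in expectation we keep at most $p^2(xy/2)(k/y)^2=2k^4y/x^3$ edges. As $\alpha_2(G')\le k$, it follows that $x^3\le2k^3y$, proving the claim.

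Thus $v$ lies in $O(k\Delta^{4/3})$ triangles, and hence in $O(k^{s-2}\Delta^{4/3})$ copies of $K_s$. Applying~\eqref{eq:deletion} to the vertices of degree at most $\Delta$, we get $n^{s-1}=O(k^{2s-3+4/15}n^{16/15})$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:erdos}]
Theorem~\ref{thm:main} gives $f_{s,s+4}(n)\le n^{a+o(1)}$ and Lemma~\ref{lem:drc} gives $f_{s+1,s+4}(n)=\Omega(n^{a'})$, where
$$
\frac1a=2+\frac{6s-17}{4s^2+8s-1}\qquad\text{and}\qquad\frac1{a'}=2+\frac{21}{15s-16}.
$$
The inequality $a<a'$ is equivalent to $6s^2-519s+293>0$, which holds for $s\ge86$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}

The parameter $m$ in Theorem~\ref{thm:main} is smaller than $r=t-s$ because we control the copies of $K_t$ by their expected number. If $m$ is formally replaced by $r$, the exponent becomes $\frac{2s-r-1}{4s-r-3}$. This expression equals $1/2$ for $r=1$, the exponent of~\cite{JS} for $r=2$, and the exponent of~\cite{BJS} for $r\in\{s-1,s\}$. It is natural to expect that the values in between can be attained too.

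\begin{que}
Is $f_{s,s+r}(n)\le n^{\frac{2s-r-1}{4s-r-3}+o(1)}$ for all $3\le r\le s-2$?
\end{que}

For fixed $r\ge2$ and large $s$, Theorem~\ref{thm:main} comes within $O(1/s^2)$ of this exponent. We have not been able to prove a matching lower bound, even to first order in $1/s$. For $r=2$ the saving lies asymptotically between $\frac1{8s}$ and $\frac1{6s}$ (see~\cite{GJ}). For $r=3$, Theorem~\ref{thm:main} and Lemma~\ref{lem:drc} place it asymptotically between $\frac1{4s}$ and $\frac7{20s}$.

\begin{que}
Given $r\ge2$ and $\eps>0$, is $f_{s,s+r}(n)=\Omega\big(n^{\frac12-(1+\eps)\frac{r-1}{8s}}\big)$ for all sufficiently large $s$?
\end{que}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
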